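\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\title{Minimal Areas Determine the Metric: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alexakis, Balehowsky and Nachman that a Riemannian 3-ball foliated by area-minimizing discs is determined by the least areas spanned by boundary curves near those of the foliation. Their assumption that the metric is almost Euclidean, thin or straight is not needed, and the metric need not be known on the boundary. We also prove a local result near a single disc.

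For two metrics with the same areas, the planar Calder\'on theorem gives a conformal map between any two corresponding minimal discs. We show that the variation of these maps from disc to disc is described by one holomorphic function, which vanishes on the boundary. The maps are therefore restrictions of a single map, and this map is an isometry.
\end{abstract}

\tableofcontents

\section{Introduction}

A compact Riemannian manifold is boundary rigid if the distances between its boundary points determine it up to an isometry fixing the boundary. Michel \cite{Mi} conjectured that all simple manifolds have this property. Pestov and Uhlmann \cite{PU} proved this for surfaces. In higher dimensions rigidity holds near flat metrics, by Burago and Ivanov \cite{BI}, and under a convex foliation condition, by Stefanov, Uhlmann and Vasy \cite{SUV}. Replacing pairs of points by loops, and lengths by areas, leads to the following problem.

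\begin{question}
Is the metric of a 3-manifold determined by the least areas of surfaces spanning simple closed curves in its boundary?
\end{question}

The same question appears in the AdS/CFT correspondence, where such areas represent entanglement entropies \cite{RT,BCFK}. Alexakis, Balehowsky and Nachman \cite{ABN} answered it for mean convex balls foliated by area-minimizing discs, provided that the metric is $C^3$-close to Euclidean (their Class 1) or sufficiently thin or straight (their Class 2). They conjectured that the foliation alone suffices.

C\^arstea, Lassas, Liimatainen and Tzou \cite{CLLT} recently proved this conjecture in an exterior formulation. There the metric is smooth and is known on a collar outside the manifold, and the data are the areas of a specified branch of minimal surfaces. Their leaves may have any topology. Their proof starts from a theorem of C\^arstea, Liimatainen and Tzou \cite{CLT} which recovers the induced metric and second fundamental form of each leaf, by linearizing the minimal surface equation to third order and testing against complex geometric optics solutions. A different line of work uses Radon transforms over minimal surfaces. Busch, Liimatainen, Salo and Tzou \cite{BLST} treat conformal perturbations of analytic metrics in this way, and Alvarez, Lefeuvre, Lowe and Smith \cite{ALLS} study rigidity from a three-parameter family of boundary circles.

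Here we give a direct proof of the main theorem of \cite{ABN}, with its original data. The only result on inverse problems that we use is uniqueness in the planar Calder\'on problem, on which \cite{ABN} and \cite{CLLT} also rely.

Throughout, $M$ is a smooth 3-manifold with boundary, metrics are of class $C^3$, and $0<\alpha<1$. Surfaces are compact and connected, and $\Sigma$ is \emph{properly embedded} if it is embedded with $\Sigma\cap\partial M=\partial\Sigma$. A \emph{small perturbation} of a curve in $\partial M$ is its image under a diffeomorphism of $\partial M$ that is $C^4$-close to the identity.

\begin{defn}\label{def:fol}
Let $M$ be a 3-ball. A \textbf{foliation of $(M,g)$ by minimal discs} consists of the level sets $Y(t)=\tau^{-1}(t)$, $|t|<1$, of a continuous function $\tau:M\to[-1,1]$ such that:
\begin{enumerate}
\item $\tau^{-1}(\pm1)$ are single points $p_\pm\in\partial M$;
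\item away from $p_\pm$ the function $\tau$ is $C^2$, and neither $\tau$ nor $\tau|_{\partial M}$ has a critical point;
\item each $Y(t)$ is a properly embedded minimal disc of class $C^{2,\alpha}$.
\end{enumerate}
\end{defn}

\begin{theorem}\label{thm:global}
Let $g$ and $\tilde g$ be metrics on a 3-ball $M$ which admit foliations by minimal discs $Y(t)$ and $\tilde Y(t)$ with the same boundary curves $\gamma(t)$. Suppose that, for each $t$, every sufficiently small perturbation of $\gamma(t)$ bounds a properly embedded least-area surface for $g$ and one for $\tilde g$, and that these two surfaces have equal areas.

Then there is an isometry $\Phi:(M,g)\to(M,\tilde g)$ which is the identity on $\partial M$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.4]{ABN}, for both classes. The metric and the boundary are $C^4$ in that paper. A $C^4$ manifold with boundary has a compatible smooth structure, in which such a metric is $C^3$. Both classes come with a foliation as in Definition \ref{def:fol}: the leaves collapse to boundary points as $t\to\pm1$, and the parameter $t$ serves as the third coordinate. The existence of the properly embedded least-area surfaces is part of the statement in \cite{ABN}, and is the reason for assuming mean convexity there (see \cite{MY}). We make no other use of mean convexity, and no use of the quantitative bounds defining the two classes or of $g|_{\partial M}$.
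\end{remark}

Theorem \ref{thm:global} is obtained by patching together the isometries given by the next result, in which $M$ is arbitrary.

\begin{theorem}\label{thm:local}
Let $Y\subset(M,g)$ and $\tilde Y\subset(M,\tilde g)$ be properly embedded minimal discs of class $C^{2,\alpha}$, transverse to $\partial M$, with the same boundary $\gamma$. Suppose that each carries a Jacobi field which is positive on the closed disc. Suppose also that the minimal discs near $Y$ and $\tilde Y$ spanning small perturbations of $\gamma$ have equal areas, in the sense of \eqref{eq:data} below.

Then there is a $C^1$ isometry from a neighbourhood of $Y$ in $(M,g)$ onto a neighbourhood of $\tilde Y$ in $(M,\tilde g)$ which fixes all boundary points of $M$ in its domain.
\end{theorem}

\subsection{Outline of the main ideas}

We embed $Y$ and $\tilde Y$ in three-parameter families of local minimal foliations, indexed by $s\in\RR^3$. On each leaf, the second variation of area determines the Dirichlet energy of a conductivity equation. The planar Calder\'on theorem then gives conformal maps between corresponding leaves. For fixed $s$ these form a map $\Phi_s$ between neighbourhoods of $Y$ and $\tilde Y$, which preserves the lapse function of the foliation.

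The main point is that $\Phi_s$ does not depend on $s$. Its derivatives in $s_1,s_2,s_3$ are represented by vector fields $Z_1,Z_2,Z_3$ that are tangent to the leaves and vanish on $\partial M$. Let $v_1,v_2,v_3$ be the solutions of the conductivity equation that describe the motion of the leaves. In a complex coordinate on a leaf we obtain
\[
Z_av_b=Z_bv_a,\qquad \db Z_a=B\,\db v_a ,
\]
with an unknown function $B$. The first equation is the symmetry of second derivatives in $s$, and the second is the derivative of conformality. Together they force $Z_a=\beta\,\partial v_a$, where $\beta$ is the lapse times a holomorphic function. Since $\beta$ vanishes on the boundary, it vanishes identically. Thus one map preserves the lapse of all the foliations. Their conormals at a point fill an open cone, so this map is an isometry.

Applying the planar theorem leaf by leaf, tilting the foliation, and differentiating the lapse and the conformal structure under the tilt are ideas of \cite{ABN}. They lead there to a pseudodifferential system, which is inverted using smallness, and then to an evolution equation. The symmetry relation above and the resulting holomorphic function replace both steps. The general plan of linearizing at every solution, and then proving that the resulting diffeomorphism is independent of the solution, goes back to work of Sun and Uhlmann \cite{SU} on quasilinear conductivities. Identifying a diffeomorphism through the values of solutions is in the spirit of \cite{LLS}. Expanding the gradient of one solution in the gradients of others, and differentiating the coefficients, is a device from hybrid inverse problems; see \cite{BU}.

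\medskip
\textbf{Outline of the paper:} Section 2 constructs the conformal maps. Section 3 derives and solves the equations for their variation. Section 4 proves the two theorems. The Appendix proves a classical fact about planar elliptic equations.

\medskip
\textbf{Notation:} $D$ is the closed unit disc, with coordinates $x=(x^1,x^2)$. For functions on $D$ that depend on parameters, $d$ is the differential in $x$ only. We write $\xi\odot\xi'=\xi\otimes\xi'+\xi'\otimes\xi$, and $\cL$ for the Lie derivative. A tilde marks objects belonging to $\tilde g$.

\section{Minimal Graphs and Conformal Maps}

In this section and the next we are in the setting of Theorem \ref{thm:local}.

\subsection{Perturbations of a Minimal Disc}\label{sec:graphs}

Choose smooth vector fields transverse to $Y$ and $\tilde Y$ respectively, which are tangent to $\partial M$ and agree on $\partial M$ near $\gamma$. Choose smooth discs $C^1$-close to $Y$ and $\tilde Y$ with a common parametrized boundary in $\partial M$. Flowing out these discs gives coordinates $(x,y)\in D\times(-1,1)$ near $Y$ and near $\tilde Y$. The two coordinate systems agree on $\partial M$, which corresponds to $x\in\partial D$. In them $Y$ and $\tilde Y$ are the graphs of functions $u_*,\tilde u_*\in C^{2,\alpha}(D)$ with the same boundary values $f_*$. We describe the constructions for $g$; those for $\tilde g$ are identical.

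For a graph $y=u(x)$, let $h$ be the induced metric, viewed on $D$, and let $\eta=dy-du$ be the conormal. The area is
\[
\cA(u)=\int_D L(x,u,du)\,dx,\qquad L(x,y,p)=\sqrt{\det g}\;|dy-p_i\,dx^i|_g .
\]
Along the graph, $L=\sqrt{\det h}$ and $h^{ik}=g^{ik}-\eta^i\eta^k/|\eta|^2$ for $i,k\in\{1,2\}$. Differentiating the norm twice therefore gives
\begin{equation}\label{eq:Lpp}
L_{pp}=|\eta|^{-2}\sqrt{\det h}\;h^{-1}.
\end{equation}
The second variation is
\[
\cA''(u)(\zeta,\zeta')=\int_D L_{pp}(d\zeta,d\zeta')+L_{py}\cdot d(\zeta\zeta')+L_{yy}\,\zeta\zeta'\,dx .
\]
Its last two terms depend only on the product $\zeta\zeta'$. Expanding the first term, we obtain Jacobi's identity
\begin{equation}\label{eq:jacobi}
\cA''(u)(wv,wv')-\cA''(u)(w,wvv')=\int_D w^2L_{pp}(dv,dv')\,dx,\qquad w,v,v'\in C^1(D).
\end{equation}

On a minimal graph, we call $w\in C^1(D)$ a \emph{Jacobi field} if $\cA''(u)(w,\zeta)=0$ for all $\zeta\in C^1(D)$ vanishing on $\partial D$. The corresponding normal speed $w/|\eta|$ is a Jacobi field in the usual sense. If $w$ is a positive Jacobi field, then \eqref{eq:jacobi} shows that $wv$ is a Jacobi field exactly when $v$ is a weak solution of
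\begin{equation}\label{eq:cond}
\Div(\sigma\nabla v)=0,\qquad \sigma=w^2L_{pp}.
\end{equation}
By the maximum principle for this equation, a Jacobi field on $Y$ with zero boundary values is zero, and one with positive boundary values is positive.

\begin{lemma}\label{lem:ift}
For $f$ in a ball $\cU$ about $f_*$ in $C^{2,\alpha}(\partial D)$, there is a minimal graph $u[f]$ with boundary values $f$, such that $u[f_*]=u_*$. The map $f\mapsto u[f]$ is $C^1$ into $C^{2,\alpha}(D)$ and $C^2$ into $C^1(D)$. Its derivative $u'[f]\phi$ is a Jacobi field with boundary values $\phi$, and $u'[f]1>0$.
\end{lemma}

\begin{proof}
The minimal surface operator has the form $a^{ik}(x,u,du)\,\partial_i\partial_ku+b(x,u,du)$ with $a^{ik},b\in C^2$. Substitution into a $C^2$ function is a $C^1$ operation on $C^1(D)$ and a $C^2$ operation on $C^0(D)$. Hence the operator is $C^1$ from $C^{2,\alpha}$ to $C^\alpha$, and $C^2$ from $W^{2,4}\subset C^1$ to $L^4$. In both settings, its linearization at $u_*$ on functions with zero boundary values is Fredholm of index zero, by the Schauder and $L^p$ theories \cite{GT}. The kernel consists of Jacobi fields, so it is trivial.

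Fix a bounded extension operator $E:C^{2,\alpha}(\partial D)\to C^{2,\alpha}(D)$ and write $u=u_*+E(f-f_*)+\zeta$ with $\zeta|_{\partial D}=0$. The implicit function theorem gives $\zeta$ in both settings, and the two solutions coincide by local uniqueness in $W^{2,4}$. Differentiating the equation shows that $u'[f]\phi$ is a Jacobi field. Finally, $u'[f]1$ is positive at $f=f_*$, hence for nearby $f$.
\end{proof}

Put $A(f)=\cA(u[f])$, a $C^2$ function on $\cU$. The hypothesis on areas in Theorem \ref{thm:local} is that
\begin{equation}\label{eq:data}
A(f_*+\phi)=\tilde A(f_*+\phi)\quad\text{for all $\phi\in C^\infty(\partial D)$ that are sufficiently small in $C^4$.}
\end{equation}

\subsection{From Areas to Dirichlet-to-Neumann Data}

For $f\in\cU$ we take $w=u'[f]1$ in \eqref{eq:cond} from now on. By \eqref{eq:Lpp},
\begin{equation}\label{eq:sigma}
\sigma=\rho^2\sqrt{\det h}\;h^{-1},\qquad \rho:=w/|\eta| .
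\end{equation}
Here $\rho$ is the lapse of the foliation by the graphs $u[f+r]$, $r\in\RR$ small. Both $\rho$ and $h$ are $C^{1,\alpha}$ on $D$. Since $w=1$ on $\partial D$, the solution of \eqref{eq:cond} with boundary values $\phi\in C^\infty(\partial D)$ is
\[
v=(u'[f]\phi)/w\in C^{2,\alpha}(D).
\]
Its energy $Q_\sigma(\phi)=\int_D\sigma(dv,dv)\,dx$ is the quadratic form of the Dirichlet-to-Neumann map.

\begin{lemma}\label{lem:DN}
$Q_\sigma(\phi)=A''(f)(\phi,\phi)-A''(f)(1,\phi^2)$.
\end{lemma}

\begin{proof}
Since $u=u[f]$ is minimal, $A'(f)\phi=\cA'(u)\zeta$ for every $\zeta\in C^1(D)$ with boundary values $\phi$. Differentiating in $f$ with $\zeta$ fixed gives $A''(f)(\psi,\phi)=\cA''(u)(u'[f]\psi,\zeta)$. Consequently $A''(f)(\phi,\phi)=\cA''(u)(wv,wv)$ and $A''(f)(1,\phi^2)=\cA''(u)(w,wv^2)$. Now apply \eqref{eq:jacobi}.
\end{proof}

We use the following form of the planar Calder\'on theorem, due to Astala, Lassas and P\"aiv\"arinta. For smoother conductivities it goes back to Sylvester \cite{Sy} and Nachman \cite{Na}.

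\begin{theorem}[{\cite[Theorem 1]{ALP}}]\label{thm:ALP}
Let $\sigma,\tilde\sigma$ be bounded, measurable, symmetric and uniformly positive definite matrix fields on $D$, with $Q_\sigma=Q_{\tilde\sigma}$. Then there is a quasiconformal homeomorphism $F$ of $D$, equal to the identity on $\partial D$, such that almost everywhere
\begin{equation}\label{eq:push}
\tilde\sigma\circ F=\frac{dF\,\sigma\,dF^{\top}}{\det dF}.
\end{equation}
\end{theorem}

Such a map transforms one energy integral into the other. So if $\tilde v$ solves the equation for $\tilde\sigma$, then $\tilde v\circ F$ solves the equation for $\sigma$, with the same boundary values.

\subsection{Construction of the Conformal Maps}

A $C^{1,\alpha}$ metric $h$ on $D$ has a global isothermal coordinate $z$, of class $C^{2,\alpha}$ up to the boundary: extend $h$ to the plane and solve the Beltrami equation \cite{AIM}. Write $\partial=\partial/\partial z$ and $\db=\partial/\partial\bar z$. In this coordinate $\sigma$ is the scalar $\rho^2$, and \eqref{eq:cond} becomes
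\begin{equation}\label{eq:complex}
\rho\,\db\partial v=-\db\rho\;\partial v-\partial\rho\;\db v .
\end{equation}
The next lemma is classical. Part (b) is the Rad\'o--Kneser--Choquet theorem for conductivities; see \cite{AN,BMN}. A proof is included in the Appendix.

\begin{lemma}\label{lem:planar}
\emph{(a)} A real $C^2$ solution of \eqref{eq:cond} whose differential vanishes on a nonempty open set is constant.

\emph{(b)} If $v_1,v_2$ are the solutions with boundary values $x^1,x^2$, then $V=(v_1,v_2)$ is a diffeomorphism of the closed disc $D$. In particular, $dv_1\wedge dv_2$ has no zeros.
\end{lemma}

We now restrict attention to four parameters $(r,s)\in\RR\times\RR^3$ near zero, and set
\[
u(r,s,\cdot)=u\big[f_*+r+s_1x^1+s_2x^2+s_3\,x^1x^2\big].
\]
Then $w=\partial_ru$, and the functions
\[
v_a=\partial_{s_a}u/w,\qquad a=1,2,3,
\]
solve \eqref{eq:cond} with boundary values $x^1$, $x^2$ and $x^1x^2$. By Lemma \ref{lem:ift}, the parameter derivatives of $u$ depend continuously on $(r,s)$ in $C^2(D)$, and in a $C^1$ manner in $C^1(D)$. Hence $u$, $du$, $v_a$ and $dv_a$ are all $C^1$ functions of $(r,s,x)$.

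\begin{prop}\label{prop:F}
For all small $(r,s)$ there is a diffeomorphism $F=F(r,s,\cdot)$ of $D$, equal to the identity on $\partial D$, such that
\begin{equation}\label{eq:F}
\tilde v_a\circ F=v_a,\qquad \tilde\rho\circ F=\rho,\qquad F^*\tilde h=\lambda h
\end{equation}
for some function $\lambda>0$. Both $F$ and $dF$ are $C^1$ in $(r,s,x)$.
\end{prop}

\begin{proof}
By \eqref{eq:data}, $A''$ and $\tilde A''$ agree on smooth functions at each boundary value of our family. Lemma \ref{lem:DN} gives $Q_\sigma=Q_{\tilde\sigma}$, so Theorem \ref{thm:ALP} provides a map $F$, and $\tilde v_a\circ F=v_a$. By Lemma \ref{lem:planar}(b),
\[
F=\tilde V^{-1}\circ V,\qquad dF=(d\tilde V\circ F)^{-1}\,dV .
\]
These formulas show that $F$ is a diffeomorphism with the stated regularity, so \eqref{eq:push} holds everywhere. Since $\det\sigma=\rho^4$, taking determinants in \eqref{eq:push} gives $\tilde\rho\circ F=\rho$. By \eqref{eq:sigma}, what remains of \eqref{eq:push} says that $F$ is conformal.
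\end{proof}

\section{Equations for the Variation of the Conformal Maps}

Introduce the operators
\[
\cD_a=\partial_{s_a}-v_a\,\partial_r,\qquad a=1,2,3,
\]
which act on functions of $(r,s,x)$, and componentwise on tensors. We have $\cD_au=0$. Thus $\cD_a$ is the derivative in $s_a$ when the point $(x,u)$ of $M$ is held fixed. It commutes with $d$ up to a multiple of $dv_a$:
\begin{equation}\label{eq:comm}
\cD_a\,d\psi=d\,\cD_a\psi+(\partial_r\psi)\,dv_a .
\end{equation}
In particular, $\cD_a\,du=w\,dv_a$.

For each $(r,s)$, define vector fields on $D$ by
\[
Z_a=(dF)^{-1}\,\cD_aF .
\]
They are $C^1$ in $x$ by Proposition \ref{prop:F} and the equality of mixed partial derivatives. They vanish on $\partial D$, because $F$ is the identity there for all $(r,s)$. Since $\tilde v_a\circ F=v_a$, the chain rule reads
\begin{equation}\label{eq:chain}
\cD_a(\psi\circ F)=(\tilde\cD_a\psi)\circ F+Z_a(\psi\circ F).
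\end{equation}
When an isothermal coordinate $z$ has been chosen, we identify a real vector field $Z$ with the complex function $dz(Z)$. In the expression $Zv$ it acts as a derivation.

\begin{prop}\label{prop:eqs}
Fix $(r,s)$ and an isothermal coordinate for $h$. There is a function $B:D\to\CC$ such that, for $a,b\in\{1,2,3\}$,
\begin{align}
Z_av_b&=Z_bv_a,\label{eq:sym}\\
\db Z_a&=B\,\db v_a.\label{eq:dbar}
\end{align}
\end{prop}

\begin{proof}
Taking $\psi=\tilde v_b$ in \eqref{eq:chain} gives $Z_av_b=\cD_av_b-(\tilde\cD_a\tilde v_b)\circ F$. The expression
\[
w\,\cD_av_b=\partial_{s_a}\partial_{s_b}u-v_a\,\partial_r\partial_{s_b}u-v_b\,\partial_r\partial_{s_a}u+v_av_b\,\partial_r^2u
\]
is symmetric in $a$ and $b$, and so is its counterpart for $\tilde g$. This proves \eqref{eq:sym}.

For \eqref{eq:dbar} we apply $\cD_a$ to $F^*\tilde h=\lambda h$. Below, the $\xi_j$ are 1-forms that do not depend on $a$. The induced metric is
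\[
h=g_{ik}\,dx^i\otimes dx^k+du\odot g_{iy}\,dx^i+g_{yy}\,du\otimes du .
\]
The coefficients are evaluated at $(x,u)$, so $\cD_a$ annihilates them. As $\cD_a\,du=w\,dv_a$, we get
\[
\cD_ah=dv_a\odot\xi_1,\qquad\text{and likewise}\qquad F^*(\tilde\cD_a\tilde h)=dv_a\odot\xi_2 .
\]
Next write $F^*\tilde h=(\tilde h_{lm}\circ F)\,dF^l\otimes dF^m$. Apply \eqref{eq:chain} to the first factor. For the other two, \eqref{eq:comm} gives $\cD_a\,dF^l=d(Z_aF^l)+(\partial_rF^l)\,dv_a$. The terms containing $Z_a$ form a Lie derivative, and
\[
\cD_a(F^*\tilde h)=F^*(\tilde\cD_a\tilde h)+\cL_{Z_a}(F^*\tilde h)+dv_a\odot\xi_3 .
\]
Substituting $F^*\tilde h=\lambda h$, we conclude that
\[
\cL_{Z_a}h=dv_a\odot\xi_4+(\text{a multiple of }h).
\]
Evaluate this on the pair $(\db,\db)$. If $h=e^{2\varphi}|dz|^2$, the left side gives $e^{2\varphi}\,\db Z_a$ and the right side gives $2\xi_4(\db)\,\db v_a$.
\end{proof}

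\begin{prop}\label{prop:zero}
$Z_1=Z_2=Z_3=0$ for all small $(r,s)$.
\end{prop}

\begin{proof}
Fix $(r,s)$. By Lemma \ref{lem:planar}(b), there are real $C^1$ functions $c_1,c_2$ on $D$ with
\[
dv_3=c_1\,dv_1+c_2\,dv_2 .
\]
For $b=1,2$, the symmetry \eqref{eq:sym} gives
\[
Z_3v_b=Z_bv_3=c_1Z_bv_1+c_2Z_bv_2=(c_1Z_1+c_2Z_2)v_b .
\]
Hence
\[
Z_3=c_1Z_1+c_2Z_2,\qquad \partial v_3=c_1\,\partial v_1+c_2\,\partial v_2 .
\]
Apply $\db$ to these two identities. By \eqref{eq:dbar} and \eqref{eq:complex}, both $\db Z_a$ and $\db\partial v_a$ are real-linear functions of $dv_a$, with coefficients independent of $a$. So only the terms in which $c_1$ or $c_2$ is differentiated survive:
\begin{equation}\label{eq:two}
\db c_1\;Z_1+\db c_2\;Z_2=0,\qquad \db c_1\;\partial v_1+\db c_2\;\partial v_2=0 .
\end{equation}

The pair $(\db c_1,\db c_2)$ is nonzero on a dense set. Otherwise the real functions $c_1,c_2$ would equal constants $k_1,k_2$ on some small disc. By Lemma \ref{lem:planar}(a), the solution $v_3-k_1v_1-k_2v_2$ would then be constant on $D$, whereas its boundary values $x^1x^2-k_1x^1-k_2x^2$ are not constant. Therefore the determinant $Z_1\,\partial v_2-Z_2\,\partial v_1$ of \eqref{eq:two} vanishes on a dense set, and so everywhere. Since $\partial v_1$ has no zeros, there is $\beta\in C^1(D)$ with
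\[
Z_1=\beta\,\partial v_1,\qquad Z_2=\beta\,\partial v_2,\qquad \beta|_{\partial D}=0 .
\]
Insert this into \eqref{eq:dbar} and use \eqref{eq:complex}:
\[
\Big(\db\beta-\beta\,\frac{\db\rho}{\rho}\Big)\,\partial v_a=\Big(B+\beta\,\frac{\partial\rho}{\rho}\Big)\,\db v_a,\qquad a=1,2 .
\]
As $dv_1\wedge dv_2\neq0$, the vectors $(\partial v_1,\partial v_2)$ and $(\db v_1,\db v_2)$ are linearly independent over $\CC$. Both brackets therefore vanish. The vanishing of the first says that $\beta/\rho$ is holomorphic. This function is zero on $\partial D$, so $\beta=0$. Thus $Z_1=Z_2=0$, and then $Z_3=0$.
\end{proof}

\section{Proof of the Main Theorems}

\subsection{Proof of Theorem \ref{thm:local}}

Fix a small $\delta>0$. Since $\partial_ru=w>0$, for each small $s$ the graphs of $u(r,s,\cdot)$, $|r|<\delta$, foliate a neighbourhood $U_s$ of $Y$. Let $R_s$ be the function on $U_s$ that equals $r$ on the graph of $u(r,s,\cdot)$. Differentiating $u(R_s(x,y),s,x)=y$ gives
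\[
dR_s=\eta/w,\qquad |dR_s|_g=1/\rho,\qquad \partial_{s_a}R_s=-v_a .
\]
Define a $C^1$ diffeomorphism $\Phi_s:U_s\to\tilde U_s$ by
\[
\Phi_s\big(x,u(r,s,x)\big)=\big(F(r,s,x),\,\tilde u(r,s,F(r,s,x))\big).
\]
It is the identity on $U_s\cap\partial M$. By its definition and \eqref{eq:F},
\begin{equation}\label{eq:lapse}
\tilde R_s\circ\Phi_s=R_s,\qquad |d\tilde R_s|_{\tilde g}\circ\Phi_s=|dR_s|_g .
\end{equation}

Because $\partial_{s_a}R_s=-v_a$, differentiating in $s_a$ at a fixed point of $M$ amounts to applying $\cD_a$. Proposition \ref{prop:zero} gives $\cD_aF=0$. Together with \eqref{eq:chain} and $\tilde\cD_a\tilde u=0$, it also gives $\cD_a(\tilde u\circ F)=0$. Hence, near any point $q\in U_0$, the map $\Phi_s$ equals $\Phi:=\Phi_0$ for all small $s$. Now \eqref{eq:lapse} becomes
\[
|dR_s(q)|_{\Phi^*\tilde g}=|dR_s(q)|_g\qquad\text{for all small }s .
\]
The covector $dR_s(q)$ is a positive multiple of $dy-du$, where $du$ is the slope of the leaf through $q$. The derivative of this slope in $s_a$ is $\cD_a\,du=w\,dv_a$, and $dv_1,dv_2$ are linearly independent. So the slopes fill an open subset of $\RR^2$, and the multiples of the covectors $dR_s(q)$ fill an open cone in $T_q^*M$. Two quadratic forms that agree on an open set are equal. Thus $\Phi^*\tilde g=g$ on $U_0$. \qed

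\subsection{Proof of Theorem \ref{thm:global}}

We use the following form of the maximum principle. Let $\Sigma$ be a properly embedded minimal surface lying in a region foliated by minimal surfaces, with leaf parameter $T$. Then
\begin{equation}\label{eq:mp}
\min_{\partial\Sigma}T\le T\le\max_{\partial\Sigma}T\quad\text{on }\Sigma .
\end{equation}
Indeed, otherwise an extreme value of $T|_\Sigma$ is attained only at interior points of $\Sigma$, which are interior points of $M$. At each of them $\Sigma$ touches a leaf from one side, and so coincides with it locally by the strong maximum principle. The set of these points is then open and closed in $\Sigma$, a contradiction. This applies to $T=\tau$ and any $\Sigma$ whose boundary avoids $p_\pm$. If $\partial\Sigma$ is the boundary of a leaf which is a disc, then \eqref{eq:mp} places $\Sigma$ inside that leaf, and so $\Sigma$ equals the leaf.

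\medskip
\textbf{Each leaf satisfies the hypotheses of Theorem \ref{thm:local}.} Fix $t_0$ and let $Y=Y(t_0)$, $\tilde Y=\tilde Y(t_0)$. These discs are transverse to $\partial M$ by Definition \ref{def:fol}. In the coordinates of Section \ref{sec:graphs}, the leaves $Y(t)$ near $Y$ are graphs of functions $u_t$, of class $C^2$ in $(t,x)$, with $\partial_tu_t\ne0$. Differentiating $\cA'(u_t)\zeta=0$ in $t$ shows that one of $\pm\partial_tu_t$ is a positive Jacobi field. The same holds for $\tilde Y$.

To verify \eqref{eq:data}, fix a small $\delta>0$. For $f$ near $f_*$, the graphs of $u[f+r]$, $|r|<\delta$, foliate a region $N_f$. Since $u[f_*-\delta]<u_*<u[f_*+\delta]$, there is $\epsilon>0$ such that $N_f$ contains the slab $S=\{|\tau-t_0|\le\epsilon\}$ for all $f$ close enough to $f_*$.

Now let $f=f_*+\phi$, with $\phi$ smooth and small in $C^4$. The graph of $f$ is a small perturbation of $\gamma(t_0)$ and lies in $S$. Let $\Sigma$ be the least-area surface that it bounds for $g$. By \eqref{eq:mp} for the given foliation, $\Sigma\subset S\subset N_f$. By \eqref{eq:mp} for the foliation of $N_f$, the surface $\Sigma$ is the graph of $u[f]$. So the least area is $A(f)$. In the same way the least area for $\tilde g$ is $\tilde A(f)$, and \eqref{eq:data} follows.

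\medskip
\textbf{The local isometries agree.} Theorem \ref{thm:local} now gives an isometry $\Phi$ near each leaf $Y(t_0)$. It maps geodesics to geodesics, so in the interior it is linear in normal coordinates, and hence $C^2$. For $t$ near $t_0$, the image $\Phi(Y(t))$ is therefore a properly embedded $\tilde g$-minimal disc with boundary $\gamma(t)$. By \eqref{eq:mp} it equals $\tilde Y(t)$.

There is at most one isometry $Y(t)\to\tilde Y(t)$ fixing the boundary pointwise, since a conformal automorphism of a disc that fixes the boundary is the identity. So the local isometries agree on their common leaves. They define an isometry $\Phi$ from $(M\setminus\{p_\pm\},g)$ onto $(M\setminus\{p_\pm\},\tilde g)$, which fixes the boundary and satisfies $\tilde\tau\circ\Phi=\tau$.

\medskip
\textbf{Extension to $p_\pm$.} Since $\tilde\tau\circ\Phi=\tau$, setting $\Phi(p_\pm)=p_\pm$ extends $\Phi$ continuously. At each $q\in\partial M\setminus\{p_\pm\}$, the map $\Phi$ takes the inward normal geodesic of $g$ to that of $\tilde g$. Thus $\Phi$ is the identity in the boundary normal coordinates of the two metrics, first over $\partial M\setminus\{p_\pm\}$ and then, by continuity, over all of $\partial M$. Hence $\Phi$ is a diffeomorphism near $p_\pm$ as well, and $\Phi^*\tilde g=g$ on $M$. \qed

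\section{Appendix}

\subsection{Proof of Lemma \ref{lem:planar}}

Let $v$ be a real $C^2$ solution. Since $|\db v|=|\partial v|$, equation \eqref{eq:complex} gives $\db\partial v=\kappa\,\partial v$ for a bounded measurable function $\kappa$ on $D$. The Cauchy transform $\mu$ of $\kappa$ is continuous and satisfies $\db\mu=\kappa$. So $H=e^{-\mu}\,\partial v$ is continuous on $D$ and holomorphic in the interior. If $dv$ vanishes on an open set then $H=0$, which proves (a).

For (b), let $e\in\RR^2$ be a unit vector and let $v=e\cdot V$, the solution with boundary values $\ell(x)=e\cdot x$. On $\partial D$, the forms $dv$ and $d\ell$ have the same tangential part, which vanishes only at $\pm e$. These are the maximum and minimum points of $v$, so by Hopf's lemma $dv$ is a positive multiple of $d\ell$ there. Hence the segment from $dv$ to $d\ell$ avoids zero at every point of $\partial D$. As $d\ell$ has no zeros in $D$, it follows that $\partial v$, and with it $H$, has no zeros on $\partial D$ and has winding number zero there. By the argument principle, $H$ has no zeros in $D$.

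Since $e$ was arbitrary, $dV$ is invertible on all of $D$. The map $V$ is the identity on $\partial D$, and it sends the interior to the interior by the strong maximum principle. On the open disc it is thus a proper local diffeomorphism, hence a covering map, hence a bijection. \qed

\end{document}
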